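# The optimal order of the constant in the depth Carathéodory theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ have Tukey depth $\tau$ with respect to a probability measure on $\mathbb R^d$. We prove that there are $d+1$ sets, each of measure at least $\tau\,d^{-O(d)}$, such that every simplex with one vertex in each set contains $q$. The linear dependence on $\tau$ and the order $d\log d$ of the exponent are both optimal. We also show that the constant in Pach's selection theorem is $d^{-d/2}e^{O(d)}$. The best previous lower bound for that constant was $2^{-O(d^2\log d)}$.

## 1. Introduction

The *depth* of a point $q$ with respect to a Borel probability measure $\mu$ on $\mathbb R^d$ is the infimum of $\mu(H)$ over the closed halfspaces $H$ containing $q$. We identify a finite set with the uniform measure on it. Sets $A_0,\dots,A_d$ *enclose* $q$ if $q\in\operatorname{conv}\{a_0,\dots,a_d\}$ for every choice of $a_i\in A_i$.

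Let $c(d,\tau)$ be the supremum of the numbers $c$ such that, for every $\mu$, every point of depth at least $\tau$ is enclosed by $d+1$ Borel sets of measure at least $c$. The depth Carathéodory theorem of Fabila-Monroy and Huemer [3] says that $c(d,\tau)>0$. The corresponding quantity for a finite set is called *enclosing depth* by Schnider [11].

In Pach's selection theorem [9] there are $d+1$ measures, and we are free to choose the point. Let $p_d$ be the supremum of the numbers $c$ such that, for all probability measures $\mu_0,\dots,\mu_d$ on $\mathbb R^d$, some point is enclosed by Borel sets $A_i$ with $\mu_i(A_i)\ge c$. By Lemma 3 below, this agrees with the usual definition for finite sets.

### Previous bounds

The proof in [3] applies the same-type lemma of Bárány and Valtr [1] once in each dimension and gives $c(d,\tau)\ge\tau\,2^{-2^{O(d)}}$. Other published results yield two improvements.

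* Inserting the same-type lemma of Bukh and Vasileuski [2] into that proof gives $c(d,\tau)\ge\tau\,2^{-O(d^4\log d)}$.
* The density theorem of Fox, Pach and Suk [5, Corollary 1.2], with Wagner's lower bound on simplicial depth [15], gives $c(d,\tau)\ge\tau^{d(d+1)}\,2^{-O(d^2\log d)}$. The later results of Rubin [10] and Tidor and Yu [12] on semialgebraic hypergraphs have unspecified dependence on $d$.

For Pach's constant the best known bounds are
$$2^{-O(d^2\log d)}\le p_d\le e^{-(1/2-o(1))\,d\ln d}.$$
The lower bound is due to Fox, Pach and Suk [5]. The upper bound is due to Karasev, Kynčl, Paták, Patáková and Tancer [8].

### Results

**Theorem 1.** *There is an absolute constant $C$ such that the following holds for all $d\ge2$.*

*(a) For $0<\tau\le1$ we have $c(d,\tau)\ge\tau\,d^{-Cd}$. Moreover, if $q$ has depth at least $\tau$ with respect to a finite set $X$, then $q$ is enclosed by $d+1$ pairwise disjoint subsets of $X$, each of size $\lfloor\tau\,d^{-Cd}|X|\rfloor$.*

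*(b) For $0<\tau\le1/2$ we have $c(d,\tau)\le\tau\,C^d\,d^{-d/2}$.*

*Thus $c(d,\tau)=\tau\,2^{-\Theta(d\log d)}$ as $d\to\infty$, uniformly in $0<\tau\le 1/2$.*

No general position is assumed. We do not determine the best coefficient of $d\log d$ in Theorem 1. For Pach's theorem we do.

**Theorem 2.** *There is an absolute constant $C$ such that $C^{-d}d^{-d/2}\le p_d\le C^d d^{-d/2}$ for all $d\ge 2$.*

The lower bounds are the main contribution. The upper bounds use the example of [8], together with a sharper estimate for solid angles (Proposition 10).

The proof of Theorem 1(a) has three steps.

1. Losing only a factor $\tau$, we pass to a bounded isotropic distribution with mean $q$ (Section 3).
2. We find at most $2d$ clusters of mass $d^{-O(d)}$ near the vertices of a direct sum of regular simplices (Section 4).
3. We select $d+1$ of these clusters one at a time, losing a factor of at most $4d$ each time (Section 5).

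Throughout, $|x|$ is the Euclidean norm, $B^k$ is the unit ball of $\mathbb R^k$, and $P_U$ is the orthogonal projection onto a subspace $U$. Implied constants are absolute.

## 2. Preliminaries

**Lemma 3.** *For $i=0,\dots,d$, let $\mu_i^k\to\mu_i$ be weakly convergent probability measures on $\mathbb R^d$. Suppose that Borel sets $A_0^k,\dots,A_d^k$ with $\mu_i^k(A_i^k)\ge c>0$ enclose $q_k$. Then $(q_k)$ is bounded, and each of its limit points is enclosed by closed sets $A_i$ with $\mu_i(A_i)\ge c$.*

*Proof.* By tightness, some fixed ball meets every $A_i^k$, so it contains every $q_k$. Pass to a subsequence along which $q_k\to q$ and the restriction of $\mu_i^k$ to $A_i^k$ converges weakly to a measure $\rho_i$. Then $\rho_i\le\mu_i$, and $\rho_i$ has mass at least $c$. Let $A_i=\operatorname{supp}\rho_i$. Every point of $A_i$ is a limit of points $a_i^k\in A_i^k$, so the sets $A_i$ enclose $q$. ∎

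Convolution with a centred Gaussian decreases the depth of a point by a factor of at most $2$. By Lemma 3, **it therefore suffices to prove the lower bounds on $c(d,\tau)$ and $p_d$ for absolutely continuous measures.**

The next lemma is the radial isotropic position of Tyler [13] and Forster [4]. We include a proof because we need continuity.

**Lemma 4.** *Let $\rho$ be a probability measure on $S^{n-1}$ that vanishes on linear hyperplanes. There is a positive definite matrix $A=A(\rho)$ such that*
$$\int\frac{(Ax)(Ax)^T}{|Ax|^2}\,d\rho(x)=\frac1n\,\mathrm{Id}.$$
*It can be chosen to depend continuously on $\rho$, in the weak topology on this class of measures.*

*Proof.* We minimize $\Phi_\rho(Q)=\int\log\langle Qx,x\rangle\,d\rho$ over positive definite $Q$ with $\det Q=1$.

Let $\rho_k\to\rho$ within the class. There is $\varepsilon\in(0,1)$ such that $\rho_k\{|\langle u,x\rangle|\le\varepsilon\}\le1/(2n)$ for all unit vectors $u$ and all large $k$. Otherwise, by compactness, $\rho$ would give positive mass to a hyperplane.

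Let $\lambda\ge1$ be the largest eigenvalue of $Q$, with unit eigenvector $u$. We have $\langle Qx,x\rangle\ge\lambda\varepsilon^2$ outside this slab, and $\langle Qx,x\rangle\ge\lambda^{1-n}$ on the whole sphere. Hence
$$\Phi_{\rho_k}(Q)\ge\tfrac12\log\lambda+2\log\varepsilon,\qquad\text{while}\qquad\Phi_{\rho_k}(\mathrm{Id})=0 .$$
Applied to a constant sequence, this shows that minimizers exist. In general it shows that the minimizers of the $\Phi_{\rho_k}$ stay in a compact set, and so their limit points minimize $\Phi_\rho$.

Let $A^2$ be a minimizer, with $A$ positive definite. Every other admissible matrix is $Ae^HA$ for some nonzero symmetric traceless $H$. The function $t\mapsto\log\langle e^{tH}Ax,Ax\rangle$ is convex. It is strictly convex unless $Ax$ is an eigenvector of $H$, which is a $\rho$-null event. So the minimizer is unique, and hence continuous in $\rho$.

Differentiating at $t=0$ shows that the integral in the statement is orthogonal to all symmetric traceless matrices. It has trace $1$, so it equals $\mathrm{Id}/n$. ∎

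## 3. From depth to a centred isotropic distribution

Enclosure of the origin is unaffected by invertible linear maps, and by multiplying individual points by positive numbers. We use both freedoms.

**Proposition 5.** *Let $\mu$ be absolutely continuous, and let $0$ have depth at least $\tau>0$. There are a probability measure $\mu'\le\mu/\tau$, an invertible linear map $T$, and a positive continuous function $\varphi$ with the following property. For $x\sim\mu'$, the vector $v(x)=\varphi(x)Tx$ satisfies*
$$|v|\le1,\qquad\mathbb E\,v=0,\qquad\mathbb E\,vv^T=\frac{\mathrm{Id}}{d+1}.\tag{1}$$

*Proof.* For $u\in B^d$ put
$$\mu_u=(1-|u|)\,\mu+|u|\,\mu(\,\cdot\mid\langle u,x\rangle\ge0).$$
Then $\mu_u\le\mu/\tau$, and $u\mapsto\mu_u$ is continuous in total variation.

Write $\hat x=(x,1)\in\mathbb R^{d+1}$. Let $A_u$ be the matrix that Lemma 4 assigns to the law of $\hat x/|\hat x|$ under $\mu_u$. The vector field
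$$\zeta(u)=\int\frac{x}{|A_u\hat x|}\,d\mu_u(x)$$
is continuous on $B^d$, and $\langle\zeta(u),u\rangle\ge0$ when $|u|=1$. By Brouwer's theorem it has a zero $u$. Put $\mu'=\mu_u$ and $A=A_u$.

Under $\mu'$, the unit vector $A\hat x/|A\hat x|$ has second moment matrix $\mathrm{Id}/(d+1)$. Since $\zeta(u)=0$, its mean is a multiple of $Ae_{d+1}$. Let $W=(Ae_{d+1})^\perp$, identified isometrically with $\mathbb R^d$. Then
$$v(x)=\frac{P_WA\hat x}{|A\hat x|}=\frac{P_WA(x,0)}{|A\hat x|}$$
satisfies (1), and $Tx=P_WA(x,0)$ is invertible. ∎

## 4. Clusters near a direct sum of simplices

A *frame* is a finite set $I$ partitioned into *blocks* of size at least $2$, such that $|I|$ minus the number of blocks equals $d$. In particular $|I|\le2d$. To a frame we associate the $d$-dimensional space
$$V=\Big\{x\in\mathbb R^I:\ \sum_{i\in Q}x_i=0\text{ for every block }Q\Big\}$$
and the vectors $s_i=e_i-\mathbf 1_Q/|Q|\in V$, where $Q$ is the block containing $i$. We have $|s_i|\le1$, and $\sum_{i\in Q}s_i=0$ for each block. Also $\langle x,s_i\rangle=x_i$ for $x\in V$.

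We record one estimate. Suppose that $B\subset I$ misses at least one index of every block, so that $|B|\le d$. Let $U=\operatorname{span}\{s_i:i\in B\}$. If $y_i\in V$ and $|y_i-s_i|\le1/(4d)$ for $i\in B$, then
$$\|\alpha\|_\infty\le4\,\Big|P_U\sum_{i\in B}\alpha_iy_i\Big|\qquad\text{for all }\alpha\in\mathbb R^B.\tag{2}$$
Indeed, let $x=\sum_{i\in B}\alpha_is_i\in U$. Then $\alpha_i=x_i-x_l$ for any $l\notin B$ in the block of $i$, so $|x|\ge\|\alpha\|_\infty/2$. Replacing the $s_i$ by the $y_i$ changes $x$ by at most $\|\alpha\|_\infty/4$, which proves (2). In particular, the vectors $P_Uy_i$, $i\in B$, form a basis of $U$.

The next lemma is the first main ingredient. Its point is that the bound on the weights does not depend on the vectors, however close to degenerate they are.

**Lemma 6.** *Let $v_1,\dots,v_m$ span $\mathbb R^d$ and have sum zero, and let $0<\delta\le1$. There are a frame $I\subset[m]$, an isomorphism $L:\mathbb R^d\to V$, and weights $w_i>0$ such that*
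$$|w_iLv_i-s_i|\le\delta\quad\text{and}\quad|\log w_i|\le(2m/\delta)^{20}\qquad(i\in I).$$

The function $F$ in the proof is Vaidya's volumetric barrier [14] in logarithmic coordinates. The doubling of variables is borrowed from the theory of viscosity solutions.

*Proof.* Let $\Lambda=\{x\in\mathbb R^m:\sum x_iv_i=0\}$, so that $\mathbf 1\in\Lambda$. Let $N$ be a matrix whose columns form a basis of $\Lambda$. Exponentials, logarithms and products of vectors are taken coordinatewise.

For $a\in\mathbb R^m$, let $P(a)$ be the orthogonal projection onto $e^a\Lambda$, and put
$$F(a)=\tfrac12\log\det\big(N^T\operatorname{diag}(e^{2a})N\big).$$
By the Cauchy–Binet formula, $2F$ is the logarithm of a sum of exponentials of affine functions. So $F$ is convex. Direct differentiation gives
$$\partial_iF=P_{ii},\qquad\partial_i\partial_jF=2\big(\mathbf 1_{i=j}P_{ii}-P_{ij}^2\big).$$
In particular $|\nabla F|\le\sqrt m$.

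*Step 1: choosing the weights.* Put $\varepsilon=\delta/(4m^2)$ and $R=3m/\varepsilon^4$. The set $\mathcal M=\{a:e^{-a}\in\Lambda\}$ is closed and contains $0$. On $\mathcal M\times\mathbb R^m$ consider
$$G(a,b)=F(a)-F(b)-\frac{|a-b|^2}{2R}-\frac{|a|^2}{2R^3}.$$
Since $F$ is $\sqrt m$-Lipschitz, $G$ tends to $-\infty$ at infinity, and $G(a,b)\le mR/2-|a|^2/(2R^3)$. Also $G(0,0)=0$. So $G$ attains its maximum at some $(a,b)$, and
$$|a|\le R^2\sqrt m\le(2m/\delta)^{20}.$$
Put $w=e^{-a}$, $P=P(a)$, $p_i=Pe_i$ and $\sigma=\nabla F(a)$.

Stationarity in $b$ says that $\rho:=(a-b)/R$ equals $\nabla F(b)$. By convexity, $\langle\sigma-\rho,a-b\rangle\ge0$. Hence
$$\langle\sigma-\rho,\sigma\rangle=|\sigma-\rho|^2+\langle\sigma-\rho,\rho\rangle\ge0.\tag{3}$$

For $g\in e^a\Lambda$, the curve $a(t)=a-\log(\mathbf 1+tg)$ lies in $\mathcal M$ for small $|t|$. It has $a'(0)=-g$ and $a''(0)=g^2$. Maximality therefore gives
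$$g^T(\nabla_a^2G)\,g+\langle\nabla_aG,g^2\rangle\le0.$$
Sum this over an orthonormal basis of $e^a\Lambda$. Since $\sum gg^T=P$ and $\sum g^2=\sigma$, we obtain
$$\operatorname{tr}(P\,\nabla^2F(a))-\Big(\frac1R+\frac1{R^3}\Big)\operatorname{tr}P+\Big\langle\sigma-\rho-\frac a{R^3},\,\sigma\Big\rangle\le0 .$$
By (3) and the bound on $|a|$, it follows that $\operatorname{tr}(P\,\nabla^2F(a))\le3m/R=\varepsilon^4$.

On the other hand, $\sum_jP_{ij}^2=P_{ii}$ and $P_{ij}=\langle p_i,p_j\rangle$. Therefore
$$\operatorname{tr}(P\,\nabla^2F(a))=2\sum_iP_{ii}^2-2\sum_{i,j}P_{ij}^3=\sum_{i,j}P_{ij}^2\,|p_i-p_j|^2 .$$
Consequently, for all $i,j$,
$$|P_{ij}|\le\varepsilon\qquad\text{or}\qquad|p_i-p_j|\le\varepsilon.\tag{4}$$

*Step 2: the blocks.* Since $w\in\Lambda$, we have $P\mathbf 1=\mathbf 1$. Thus $\langle p_i,\mathbf 1\rangle=1$, and $P_{ii}=|p_i|^2\ge1/m$.

Write $i\sim j$ if $|p_i-p_j|\le\varepsilon$. If $|p_i-p_j|\le2\varepsilon$, then $P_{ij}\ge1/m-2\varepsilon>\varepsilon$, and so $i\sim j$ by (4). Hence $\sim$ is an equivalence relation.

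Let $Q$ be the class of $i$. We have $|P_{ij}-P_{ii}|\le\varepsilon$ for $j\in Q$, and $|P_{ij}|\le\varepsilon$ for $j\notin Q$. Row $i$ of $P$ sums to $1$, so $|P_{ii}-1/|Q||\le m\varepsilon$.

Let $P_0$ be the orthogonal projection onto the vectors that are constant on each class. All entries of $P-P_0$ have absolute value at most $(m+1)\varepsilon$. Hence $\|P-P_0\|\le\delta/2<1$ in operator norm, and so $\operatorname{rank}P_0=\operatorname{rank}P=m-d$.

The classes of size at least $2$ therefore form a frame $I$. Its space $V$ is the image of $\mathrm{Id}-P_0$, and $s_i=(\mathrm{Id}-P_0)e_i$.

*Step 3: the map.* The surjection $Y:\mathbb R^m\to\mathbb R^d$ given by $Ye_i=w_iv_i$ has kernel $e^a\Lambda$. So there is a linear map $L:\mathbb R^d\to V$ with
$$LY=(\mathrm{Id}-P_0)(\mathrm{Id}-P)=(\mathrm{Id}-P_0)-(\mathrm{Id}-P_0)(P-P_0).$$
This gives $|w_iLv_i-s_i|\le\delta/2$. It also shows that the restriction of $LY$ to $V$ is within $1/2$ of the identity. So $L$ is onto, and hence an isomorphism. ∎

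From now on let
$$\eta=\frac1{100d^3}.$$

**Proposition 7.** *Let $v$ be a random vector in $\mathbb R^d$ satisfying (1). There are a frame $I$, an isomorphism $L:\mathbb R^d\to V$, and numbers $\omega_i>0$ such that*
$$\Pr\big(|\omega_iLv-s_i|\le\eta\big)\ge d^{-O(d)}\qquad\text{for every }i\in I .$$

*Proof.* Let $n=d+1$, $m=40n^2$ and $\delta=\eta/(50d)$. Take independent copies $v_1,\dots,v_m$ of $v$. Put $b=\frac1m\sum v_i$ and $M=\frac1m\sum v_iv_i^T$.

By (1), both $\mathbb E|b|^2$ and $\mathbb E\|M-\mathrm{Id}/n\|_{\mathrm{HS}}^2$ are at most $1/m$. By Markov's inequality, with probability at least $1/2$ we have
$$|b|\le\frac1{4n}\qquad\text{and}\qquad\|M-\mathrm{Id}/n\|\le\frac1{2n}.$$
On this event the $v_i$ span $\mathbb R^d$. The numbers $a_i=1-\langle v_i,M^{-1}b\rangle$ lie in $[1/2,3/2]$, and $\sum a_iv_i=0$.

Apply Lemma 6 to the vectors $a_iv_i$. Define $\omega_i$ by rounding $\log(a_iw_i)$ down to a multiple of $\delta$ and exponentiating. Then
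$$|\omega_iLv_i-s_i|<3\delta\qquad(i\in I).\tag{5}$$

Each $\omega_i$ has at most $d^{O(1)}$ possible values, and $|I|\le2d$. So there are only $d^{O(d)}$ possibilities for the set $I\subset[m]$, its partition, and the numbers $\omega_i$. Fix the most likely possibility. Let $\mathcal G\subset(\mathbb R^d)^I$ be the open set of tuples that satisfy (5) for *some* isomorphism $L$. Its probability $p$ is at least $d^{-O(d)}$.

The *$i$-th fibre* of a tuple is the set of vectors $v'$ such that replacing the $i$-th entry by $v'$ gives a tuple in $\mathcal G$. By Fubini's theorem, the tuples in $\mathcal G$ whose $i$-th fibre has probability less than $p/(4d)$ have total probability at most $p/(4d)$. Hence some tuple $(v_i)\in\mathcal G$ has all its fibres of probability at least $p/(4d)$. Fix this tuple, and an $L$ for which (5) holds.

It remains to show that $|\omega_iLv'-s_i|\le\eta$ for every $v'$ in the $i$-th fibre. Let $L'$ witness (5) for the modified tuple. Put $y_i=\omega_iL'v'$, and $y_l=\omega_lL'v_l$ for $l\ne i$.

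Obtain $B$ from $I$ by deleting one index from each block, with $i$ among the deleted indices. By (2), applied with $U=V$, we can write $y_i=\sum_{l\in B}\alpha_ly_l$ with $\|\alpha\|_\infty\le8$. Applying $L(L')^{-1}$ gives
$$\omega_iLv'=\sum_{l\in B}\alpha_l\,\omega_lLv_l .$$
Each $\omega_lLv_l$ is within $6\delta$ of $y_l$. Therefore $|\omega_iLv'-s_i|\le48d\delta+3\delta\le\eta$. ∎

## 5. From a direct sum to a single simplex

Points taken from the clusters of one block have a positive combination that is close to zero. We have no control over the size of the small error, which varies with the points chosen. The next lemma, our second main ingredient, controls its direction at a small cost.

**Lemma 8.** *Let $V=U\oplus Z$ be an orthogonal decomposition with $\dim U=k\ge1$. Let $\nu_0,\dots,\nu_k$ be probability measures on $V$ that vanish on linear hyperplanes and are carried by compact sets $K_0,\dots,K_k$. Suppose that, for all $y_i\in K_i$, the origin is interior in $U$ to $\operatorname{conv}\{P_Uy_0,\dots,P_Uy_k\}$. Let $z_1,\dots,z_\ell\in Z$ be distinct, with $\ell\ge2$.*

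*Then there are an index $j$ and compact sets $K_i'\subset K_i$, with $\nu_i(K_i')\ge1/(2\ell)$, that have the following property. Whenever $y_i\in K_i'$, $\lambda_i>0$ and $r=\sum_i\lambda_iy_i\in Z$, we have*
$$\langle r,z_j\rangle>\langle r,z_l\rangle\qquad\text{for all }l\ne j.$$

*Proof.* We use a degree argument of the kind familiar from mass partition theorems. Let $H=\{h\in U^\ell:\sum_jh_j=0\}$. For $h\in H$ define the open cones
$$C_j(h)=\{y:\langle y,z_j+h_j\rangle>\langle y,z_l+h_l\rangle\text{ for all }l\ne j\}.$$

We claim that there is an $h$ such that, for each $j$, the number $\nu_i(C_j(h))$ does not depend on $i$.

The claim implies the lemma. The cones cover $V$ up to finitely many hyperplanes, so for some $j$ the common value is at least $1/\ell$. Choose compact sets $K_i'\subset K_i\cap C_j(h)$ of measure at least $1/(2\ell)$. Any $r$ as in the statement lies in the convex cone $C_j(h)$ and is orthogonal to all the $h_l$. This is the required conclusion.

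To prove the claim, fix points $b_i\in P_UK_i$. Up to scaling they satisfy exactly one linear relation $\sum\theta_ib_i=0$, and we may take all $\theta_i>0$. Let $\bar\nu_i$ be the uniform measure on the unit ball of $Z$ translated by $b_i$. For $t\in[0,1]$ put
$$\nu_i^t=(1-t)\nu_i+t\bar\nu_i,\qquad p_{ij}(h,t)=\nu_i^t(C_j(h)).$$
Since the $z_j$ are distinct, the hyperplanes bounding the cones are null for each $\nu_i^t$. So the $p_{ij}$ are continuous, and $\sum_jp_{ij}=1$. Define $\Psi_t:H\to H$ by
$$\Psi_t(h)_j=\sum_i\theta_i\,p_{ij}(h,t)\,b_i .$$
Then $\Psi_t(h)=0$ if and only if each $p_{ij}(h,t)$ is independent of $i$. We must show that $\Psi_0$ has a zero. Let $D$ be an upper bound for all the $|\langle y,z_j-z_l\rangle|$ on the supports of all the $\nu_i^t$.

*The zeros of $\Psi_t$ are bounded, uniformly in $t$.* By compactness there is $\gamma>0$ such that $\max_i\langle u,y_i\rangle\ge\gamma|u|$ for all $u\in U$ and all $y_i\in K_i$. Take each $y_i$ to minimize $\langle u,\cdot\rangle$ on $K_i$. This shows that for each $u\in U$ there is an $i$ with $\langle u,y\rangle\ge\gamma|u|$ on all of $K_i$, and hence on the support of $\nu_i^t$.

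Suppose that $\Psi_t(h)=0$. Choose $j$ such that $p_{ij}(h,t)>0$ for all $i$. Given $l\ne j$, take the index $i$ that corresponds to $u=h_l-h_j$, and a point $y\in C_j(h)$ in the support of $\nu_i^t$. Then
$$\gamma|h_l-h_j|\le\langle y,h_l-h_j\rangle<\langle y,z_j-z_l\rangle\le D.$$
Since $\sum_l h_l=0$, this bounds $h$.

*The map $\Psi_1$ points outward on large spheres.* If $p_{ij}(h,1)>0$, then $\langle b_i,h_j\rangle\ge\max_l\langle b_i,h_l\rangle-D$. Therefore
$$\langle\Psi_1(h),h\rangle\ge\sum_i\theta_i\max_l\langle b_i,h_l\rangle-D\sum_i\theta_i .$$
The first sum is continuous and positively homogeneous in $h$. It is positive for $h\ne0$, because $\sum_l h_l=0$ and the $b_i$ span $U$. So the right side is positive when $|h|$ is large.

Thus $\Psi_1$ has Brouwer degree $1$ on a large ball. By homotopy invariance so does $\Psi_0$, which therefore has a zero. ∎

**Proposition 9.** *Let $I$ be a frame. For $i\in I$, let $\nu_i$ be a probability measure on $V$ that vanishes on linear hyperplanes and is carried by the ball $\{y:|y-s_i|\le\eta\}$. Then there are a set $S\subset I$ with $|S|=d+1$ and compact sets $K_i$, $i\in S$, that enclose $0$ and satisfy $\nu_i(K_i)\ge(4d)^{-d}$.*

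*Proof.* Fix a block $Q_0$ and an index $o\in Q_0$. Call $S\subset I$ *admissible* if it contains $Q_0$ and no other whole block. For admissible $S$, estimate (2) applies to $B=S\setminus\{o\}$. The subspace
$$U_S=\operatorname{span}\{s_i:i\in S\}=\operatorname{span}\{s_i:i\in B\}$$
has dimension $|S|-1$. Its orthogonal complement in $V$ is
$$Z_S=\{x\in V:x_i=0\text{ for all }i\in S\}.$$

Put $\kappa_t=1/(2d)-12d\eta t$, which is positive for $0\le t\le d$. We construct admissible sets $S$ of size $|Q_0|+t$ for $t=0,1,\dots$, together with compact sets $K_i\subset\{y:|y-s_i|\le\eta\}$ for $i\in S$. They will satisfy $\nu_i(K_i)\ge(4d)^{-t}$ and the following condition.

> $(*_t)$ For every choice of $y_i\in K_i$, $i\in S$, there are $\lambda_i>0$ such that $r=\sum_{i\in S}\lambda_iy_i$ lies in $Z_S$, and $\lambda_i\ge\kappa_t|r|$ for all $i\in S$.

After fewer than $d$ steps we reach $|S|=d+1$. Then $Z_S=\{0\}$, and $(*_t)$ proves the proposition.

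*Start.* Let $S=Q_0$, and let the $K_i$ be the whole balls. We have $|\sum_{i\in S}y_i|\le(d+1)\eta$. By (2) there is a vector $\alpha$ with $\alpha_o=0$ and $\|\alpha\|_\infty\le4(d+1)\eta\le1/2$ such that
$$r=\sum_{i\in S}(1+\alpha_i)y_i\in Z_S.$$
Put $\lambda_i=1+\alpha_i\in[1/2,3/2]$. Then $r=P_{Z_S}\sum\lambda_i(y_i-s_i)$, so $|r|\le1$. Hence $(*_0)$ holds.

*Choosing the next index.* Suppose that $(*_t)$ holds and $|S|\le d$. Let $J$ be the set of $j\notin S$ whose block has at least two indices outside $S$. All vectors of $Z_S\ne\{0\}$ are supported on $J$, so $2\le|J|\le2d$.

For $j\in J$, let $Q$ be its block and let $R=Q\setminus S$. Put
$$z_j=P_{Z_S}s_j=e_j-\frac{\mathbf 1_R}{|R|}=s_j+\frac1{|R|}\sum_{i\in Q\cap S}s_i .\tag{6}$$
These vectors are distinct, and $1/2\le|z_j|^2\le1$. For $r\in Z_S$ we have $\langle r,z_j\rangle=r_j$.

By (2) and $(*_t)$, the vectors $P_{U_S}y_i$, $i\in S$, always span $U_S$ and have a vanishing positive combination. So Lemma 8 applies to the measures $\nu_i(\cdot\mid K_i)$ and the vectors $-z_j$, $j\in J$. It gives an index $j\in J$ and compact sets $K_i'\subset K_i$ with $\nu_i(K_i')\ge(4d)^{-t-1}$. Whenever $y_i\in K_i'$ for all $i\in S$, the vector $r$ of $(*_t)$ satisfies
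$$r_j<r_l\qquad\text{for all }l\in J\setminus\{j\}.\tag{7}$$

The set $S'=S\cup\{j\}$ is admissible. Let $B'=S'\setminus\{o\}$, and let $K_j'$ be the whole ball around $s_j$.

*Verifying $(*_{t+1})$.* Fix $y_i\in K_i'$ for $i\in S'$, and take $\lambda$ and $r$ from $(*_t)$. By (7), $r\ne0$. The coordinates of $r$ sum to zero and $r_j$ is the smallest of them. So $r_j<0$, and
$$|r|^2\le(|J|-1)\,r_j^2+(|J|-1)^2r_j^2\le(2d)^2r_j^2 .$$
Therefore $a=-r_j/|z_j|^2$ satisfies
$$\frac{|r|}{2d}\le a\le2|r|.$$

The vector $\tilde r=r+az_j$ is the component of $r$ orthogonal to $z_j$. Hence $\tilde r\in Z_{S'}$ and $|\tilde r|\le|r|$. By (6) we can write $az_j=\sum_{i\in B'}\beta_is_i$, with $\beta_j=a$ and $0\le\beta_i\le a$. Thus $r+\sum\beta_iy_i$ is within $2d\eta|r|$ of $\tilde r$.

By (2) there is $\alpha\in\mathbb R^{B'}$ with $\|\alpha\|_\infty\le8d\eta|r|$ such that
$$r':=r+\sum_{i\in B'}(\alpha_i+\beta_i)y_i\in Z_{S'}.$$
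Projecting onto $Z_{S'}$ gives
$$r'=\tilde r+P_{Z_{S'}}\sum_{i\in B'}(\alpha_i+\beta_i)(y_i-s_i).$$
Since $\|\alpha+\beta\|_\infty\le4|r|$, it follows that $|r'|\le(1+4d\eta)|r|$.

Set $\lambda_j=0$ and $\alpha_o=\beta_o=0$. Then $r'=\sum_{i\in S'}\lambda_i'y_i$, where $\lambda'=\lambda+\alpha+\beta$. For every $i\in S'$, including $i=j$,
$$\lambda_i'\ge(\kappa_t-8d\eta)|r|>0 .$$
Consequently
$$\lambda_i'\ge\frac{\kappa_t-8d\eta}{1+4d\eta}\,|r'|\ge\kappa_{t+1}|r'|.$$
This is $(*_{t+1})$. ∎

## 6. Proof of Theorem 1(a)

We may assume that $q=0$ and, by Section 2, that $\mu$ is absolutely continuous. Take $\mu'$ and $v(x)=\varphi(x)Tx$ from Proposition 5. Then take $I$, $L$ and the $\omega_i$ from Proposition 7. Put
$$y_i(x)=\omega_iLv(x),\qquad E_i=\{x:|y_i(x)-s_i|\le\eta\},$$
so that $\mu'(E_i)\ge d^{-O(d)}$.

Let $\nu_i$ be the law of $y_i(x)$ under $\mu'(\cdot\mid E_i)$. Since $y_i(x)$ is a positive multiple of $LTx$, this measure vanishes on linear hyperplanes. Proposition 9 now gives $d+1$ indices $i$ and sets $K_i$ that enclose $0$.

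Let $A_i=\{x\in E_i:y_i(x)\in K_i\}$. The map $LT$ is invertible and is the same for all $i$, so the sets $A_i$ also enclose $0$. Moreover,
$$\mu(A_i)\ge\tau\mu'(A_i)\ge\tau\,(4d)^{-d}\,\mu'(E_i)\ge\tau\,d^{-O(d)}.$$

For a finite set $X$, the bound on $c(d,\tau)$ gives enclosing subsets of size at least $c|X|$, with $c\ge\tau d^{-O(d)}$. From these we greedily choose pairwise disjoint subsets of size $\lfloor c|X|/(d+1)\rfloor$. Increasing $C$ absorbs the factor $d+1$. ∎

## 7. The lower bound in Theorem 2

We use the following theorem.

**Gurvits's inequality [6].** *Let $M_1,\dots,M_n$ be positive semidefinite $n\times n$ matrices of trace $1$ whose sum is $\mathrm{Id}$. Then the coefficient of $t_1\cdots t_n$ in $\det(\sum t_iM_i)$ is at least $n!/n^n$.*

Ivanov [7] has used this inequality to find a rainbow basis with large determinant. We use it in the same way, and then show that one such basis has a heavy neighbourhood.

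Let $n=d+1$. Index the measures as $\mu_1,\dots,\mu_n$, and assume that they are absolutely continuous. Let $x_i\sim\mu_i$ be independent. Apply Lemma 4 to the average of the laws of the $\hat x_i/|\hat x_i|$, and put $u_i=A\hat x_i/|A\hat x_i|$.

The matrices $M_i=\mathbb E\,u_iu_i^T$ satisfy Gurvits's hypotheses. The coefficient in his inequality is multilinear in the $M_i$, and for the matrices $u_iu_i^T$ it equals $\det(u_1,\dots,u_n)^2$. Therefore
$$\mathbb E\det(u_1,\dots,u_n)^2\ge n!/n^n\ge e^{-n}.$$
Define $\Delta>0$ by $\Delta^2=e^{-n}/2$. Since the determinant has absolute value at most $1$,
$$\Pr\big(|\det(u_1,\dots,u_n)|\ge\Delta\big)\ge\Delta^2.\tag{8}$$

Fix $i$. Suppose that the vectors $u_j$, $j\ne i$, span a parallelepiped of $(n-1)$-volume at least $\Delta$, as they do on the event in (8). Let $\xi_i$ be their positively oriented unit normal. Tile $\mathbb R^n$ by the lattice translates of the half-open parallelepiped with edges
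$$\frac{u_j}{8n}\quad(j\ne i)\qquad\text{and}\qquad\frac{\Delta\,\xi_i}{8n}.$$
The tiles have diameter less than $1$ and volume at least $\Delta^2(8n)^{-n}$. So the number of tiles that meet the unit sphere is at most
$$N=(16n)^n\operatorname{vol}(B^n)/\Delta^2 .$$

Call a tile *light* if its mass under the law of $u_i$ is less than $\Delta^2/(2nN)$. The tiling does not depend on $u_i$. Hence the probability that the tiling is defined and $u_i$ falls in a light tile is at most $\Delta^2/(2n)$.

By (8), we can fix an outcome with $|\det(u_1,\dots,u_n)|\ge\Delta$ in which, for every $i$, the tile $D_i$ containing $u_i$ is not light.

By Cramer's rule and Hadamard's inequality, the coordinates of $\xi_i$ in the basis $u_1,\dots,u_n$ have absolute value at most $1/\Delta$. Thus any points $y_i\in D_i$ can be written as
$$y_i=u_i+\sum_jE_{ji}u_j,\qquad|E_{ji}|\le\frac1{4n}.$$
The matrix $E$ has norm at most $1/4$ as an operator on $\ell_\infty$. So $\lambda=(\mathrm{Id}+E)^{-1}\mathbf 1$ satisfies $\|\lambda-\mathbf 1\|_\infty\le1/3$. The fixed vector $z=\sum_ju_j$ is therefore the positive combination $\sum_i\lambda_iy_i$.

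The vector $A^{-1}z$ has positive last coordinate, so it is a positive multiple of some $(q,1)$. It follows that the sets
$$A_i=\{x:A\hat x/|A\hat x|\in D_i\}$$
enclose $q$. Finally, since $\operatorname{vol}(B^n)\le(2\pi e/n)^{n/2}$,
$$\mu_i(A_i)\ge\frac{\Delta^2}{2nN}=\frac{e^{-2n}}{8n\,(16n)^n\operatorname{vol}(B^n)}\ge\frac{(500\sqrt n)^{-n}}{8n}.$$
This proves the lower bound. ∎

## 8. The upper bounds

For a nonempty set $A\subset\mathbb R^k$, let $\operatorname{sa}(A)$ be the fraction of $B^k$ occupied by the closed convex cone generated by $A$. The separating functionals in the next proof are the linear analogue of the corner regions of [8].

**Proposition 10.** *If nonempty sets $A_0,\dots,A_k\subset\mathbb R^k$ enclose $0$, then*
$$\Big(\prod_{i=0}^k\operatorname{sa}(A_i)\Big)^{1/(k+1)}\le\Gamma_k:=\frac{e^k}{(k+1)^{k-1}\operatorname{vol}(B^k)}=k^{-k/2}e^{O(k)}.$$

*Proof.* Let $C_i$ be the closed convex cone generated by $A_i$. We may assume that every $C_i$ has nonempty interior. Since the $A_i$ enclose $0$, no linear functional takes a negative value on each of the cones. Hence the $C_i$ also enclose $0$.

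Any $k$ points taken from the interiors of distinct cones are linearly independent. Otherwise some functional $f\ne0$ vanishes on them, and one of $\pm f$ takes a negative value on all $k+1$ cones.

Consequently, for each $j$ the open convex cone $\sum_{i\ne j}\operatorname{int}C_i$ misses $0$. By separation, there is a linear functional $f_j$ that is negative on $\operatorname{int}C_i$ for all $i\ne j$.

Let $y_i\in\operatorname{int}C_i$ be the centroid of $K_i=C_i\cap B^k$. By the above, $\sum\lambda_iy_i=0$ for some numbers $\lambda_i>0$.

Consider a linear relation $\sum c_jf_j=0$ for which $J=\{j:c_j>0\}$ is nonempty. Suppose that $J$ does not contain every index, and put
$$z=\sum_{i\in J}\lambda_iy_i=-\sum_{i\notin J}\lambda_iy_i .$$
Then $f_j(z)>0$ for $j\in J$, and $f_j(z)<0$ for $j\notin J$. This gives $\sum c_jf_j(z)>0$, a contradiction.

So in every nontrivial relation among the $f_j$, all coefficients are nonzero and have the same sign. Thus any $k$ of the $f_j$ are independent, and after positive rescaling $\sum f_j=0$. The number $D=|\det(f_j)_{j\ne i}|$ is then positive and independent of $i$.

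Put $a_{ij}=-f_j(y_i)>0$ for $i\ne j$. By Jensen's inequality and the inclusion $K_i\subset\{f_j\le0\text{ for all }j\ne i\}$,
$$e^{-k}\operatorname{vol}K_i\le\int_{K_i}\exp\Big(\sum_{j\ne i}\frac{f_j(x)}{a_{ij}}\Big)dx\le\frac1D\prod_{j\ne i}a_{ij}.\tag{9}$$

The matrix $(f_j(y_i))_{i,j}$ has zero row sums and off-diagonal entries $-a_{ij}$. Its principal minor omitting the index $l$ has absolute value $D\,|\det(y_i)_{i\ne l}|\le D$. By the directed matrix-tree theorem, this minor is the sum, over the spanning trees on $\{0,\dots,k\}$ directed towards $l$, of the product of the $a_{ij}$ over the arcs $i\to j$ of the tree.

There are $(k+1)^k$ rooted trees in total. By symmetry, each arc lies in a fraction $1/(k+1)$ of them. Summing over $l$ and applying the AM–GM inequality gives
$$(k+1)D\ge(k+1)^k\Big(\prod_{i\ne j}a_{ij}\Big)^{1/(k+1)}.$$
Combining this with the geometric mean of the inequalities (9) proves the proposition. ∎

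**Proof of the upper bound in Theorem 2.** Let every $\mu_i$ be the uniform measure $\gamma$ on $B^d$. Suppose that sets $A_i\subset B^d$ of positive measure enclose $q$. Then $q\in B^d$, so $A_i-q\subset2B^d$, and hence $\gamma(A_i)\le2^d\operatorname{sa}(A_i-q)$. Proposition 10 gives $p_d\le2^d\Gamma_d$. ∎

**Proof of Theorem 1(b).** Fix a point $b\ne0$, and let
$$\mu=2\tau\gamma+(1-2\tau)\delta_b .$$
The origin has depth $\tau$. Suppose that sets $A_0,\dots,A_d$ of positive measure enclose it.

At most one of these sets contains $b$. Otherwise, choose $b$ from every set that contains it. The remaining sets have positive volume, and there are at most $d-1$ of them. So we can choose points from them that, together with $b$, are linearly independent. The convex hull of the chosen points then misses $0$, a contradiction.

We may therefore assume that $\mu(A_i)=2\tau\gamma(A_i)$ for $i=1,\dots,d$. Choose a nonzero $a\in A_0$. The orthogonal projections $A_1',\dots,A_d'$ of $A_1,\dots,A_d$ enclose $0$ in $a^\perp\cong\mathbb R^{d-1}$. The projection of $\gamma$ is rotation invariant and has no atom, so $\gamma(A_i)\le\operatorname{sa}(A_i')$. By Proposition 10,
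$$\min_i\mu(A_i)\le2\tau\,\Gamma_{d-1}\le\tau\,C^dd^{-d/2}.\qquad∎$$

The same bound holds asymptotically for finite sets in general position. Approximate $\gamma$ by generic finite sets, and replace the atom by a shrinking cluster. The depth of the origin then tends to $\tau$, and Lemma 3 transfers the bound.
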